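\documentclass[times]{elsarticle}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newproof{pf}{Proof}
\newenvironment{proof}{\begin{pf}}{\hspace*{\fill}$\Box$\end{pf}}

\newcommand{\BF}{\mathrm{BF}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Src}{\mathrm{Src}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{Separator-Based Emulation of Networks on Butterflies
 with Constant Slowdown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which networks a butterfly of the same size can emulate with
constant slowdown when guest operations may be executed redundantly.
This is known to be possible for meshes. For planar networks of bounded
degree, the best previous slowdown is $O(\log^*N)$, due to Kaklamanis,
Krizanc, and Rao.
We prove that every $N$-node network with bounded degree and a
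node-separator of size $O(n^\alpha)$, $\alpha<1$, can be emulated by a
butterfly of $\Theta(N)$ nodes with slowdown $O(1)$ and with constant
memory per node.
This settles the planar case. It also covers networks with an excluded
minor and nearest neighbor graphs in any fixed dimension.
The condition on the separator is best possible: we show that a bound
$s(n)$ on the separator size guarantees constant slowdown if and only if
$s(n)=O(n^\alpha)$ for some $\alpha<1$.
Our algorithm adapts the decompositions with bounded expansion and the
edge-disjoint channels that Matsubayashi devised for embeddings into
grids. Each of our channels also computes the messages crossing its cut
ahead of time, so that neither congestion nor latency accumulates over
the levels of the recursion.
\end{abstract}

\end{frontmatter}

\section{Introduction}
An \emph{emulation} of a guest network by a host network is a computation
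of the host that reproduces an arbitrary synchronous computation of the
guest. Its \emph{slowdown} is the number of host steps spent per guest
step, and it is a \emph{real-time} emulation if the slowdown is $O(1)$.
A real-time emulation ports every program of the guest to the host
with only a constant loss of speed.
The simplest emulations come from graph embeddings, and their slowdown is
governed by the load, the edge-congestion, and the dilation.
A general emulation may execute the same guest operation at several host
nodes, which can make it much faster than any embedding.
See \cite{KLM97} for the model and \cite{MS98} for a survey.
In this paper, the host is a butterfly with about as many nodes as the
guest. The butterfly is a standard bounded-degree substitute for the
hypercube. The guests are the networks with small separators, which
include the irregular meshes of scientific computing.

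\subsection*{Previous Results}
Table~\ref{tb:summary} lists the results closest to ours.

\begin{table}
\caption{Emulations of $N$-node guests of bounded degree.
The host has $\Theta(N)$ nodes unless stated otherwise.}
\label{tb:summary}
\begin{center}
\footnotesize
\begin{tabular}{llccl}
\hline
Guest & Host & Redundant & Slowdown &\\
\hline\hline
any & butterfly & no & $O(\log N)$ & \cite{Be65,Le92}\\
complete binary tree & butterfly & no & $O(1)$ & \cite{BCH96}\\
2-D mesh & butterfly & no & $\Theta(\log N)$ & \cite{BCH96}\\
any & bounded degree, $N^{1+\epsilon}$ nodes & yes & $O(1)$ & \cite{Me86}\\
2-D mesh & butterfly & yes & $O(1)$ & \cite{KLM97}\\
no $K_{\log^{O(1)}N}$ minor & hypercube & yes & $O(1)$ & \cite{KKR93}\\
planar, or no $K_{O(1)}$ minor & butterfly & yes & $O(\log^*N)$ & \cite{KKR93}\\
\hline
separator $O(n^\alpha)$, $\alpha<1$ & butterfly & yes & $O(1)$ &
 Theorem~\ref{th:Main}\\
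\hline
\end{tabular}
\end{center}
\end{table}

Permutation routing lets a butterfly emulate any bounded-degree guest of
its size with slowdown $O(\log N)$. Without redundancy this cannot be
improved even for planar guests, because every embedding of a square mesh
into a butterfly has dilation $\Omega(\log N)$ \cite{BCH96}.
Meyer auf der Heide \cite{Me86} showed that redundancy gives constant
slowdown for all bounded-degree guests if the host may have
$N^{1+\epsilon}$ nodes. His method recomputes a neighborhood of each
guest node in a tree.
Koch et al.\ \cite{KLM97} proved that a butterfly of linear size emulates
a mesh in real time, by recursively assigning overlapping submeshes to
subbutterflies.
Kaklamanis, Krizanc, and Rao \cite{KKR93} turned to arbitrary planar
guests and to guests with an excluded minor. They obtained constant
slowdown on the hypercube, whose degree is logarithmic, and slowdown
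$O(\log^*N)$ on the butterfly.
To the best of our knowledge, it has remained open since then whether a
butterfly can emulate every bounded-degree planar network in real time.

Our starting point is a result on a different problem.
Matsubayashi \cite{Ma14} embedded graphs with separators of size
$O(n^\alpha)$ into grids of a fixed dimension greater than $1/(1-\alpha)$
with edge-congestion $O(\Delta)$, where $\Delta$ is the maximum degree.
His algorithm rests on two ideas.
The guest is decomposed with \emph{bounded expansion}, so that even the
small pieces have few connections to the rest of the graph.
The connections at each scale are then routed, by permutation routing,
on a sparse \emph{channel} that is edge-disjoint from the channels of the
other scales.
The resulting paths are long, so this method alone does not yield a fast
emulation.

\subsection*{Contributions and Technical Overview}
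We remove the factor $\log^*N$, and we replace the assumption of an
excluded minor by an assumption on separators alone.

\begin{theorem}
\label{th:Main}
Let $G$ be a graph with $N$ nodes, maximum degree $\Delta=O(1)$, and a
node-separator of size $O(n^\alpha)$, where $0\leq\alpha<1$ is fixed.
For every $T\geq1$, a butterfly with $M$ nodes can emulate $T$ steps of
$G$ in $O(\lceil N/M\rceil T)$ steps.
Each host node stores $O(\lceil N/M\rceil)$ guest states and messages,
and only messages are transmitted.
\end{theorem}

The time bound is optimal for every $M$, since the guest performs $NT$
operations.
Planar graphs \cite{LT79} and graphs with a fixed excluded minor
\cite{AST90} have node-separators of size $O(\sqrt n)$.
For fixed $k$ and $d$, the $k$-nearest neighbor graphs in $\mathbb R^d$
have node-separators of size $O(n^{1-1/d})$ \cite{MTTV97}.
Hence we have the following.

\begin{corollary}
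\label{cr:Planar}
A butterfly with $\Theta(N)$ nodes emulates in real time every $N$-node
graph of bounded degree that is planar, excludes a fixed minor, or is a
$k$-nearest neighbor graph in $\mathbb R^d$ for fixed $k$ and $d$.
\end{corollary}

We recursively distribute the guest among subbutterflies, halving the
dimension at each level. There are $\Theta(\log\log N)$ levels, and two
costs threaten to grow with their number.

The first cost is congestion, which we control with the two ideas of
\cite{Ma14}. At every level we reserve a polynomially small fraction of
the subbutterflies as a channel. We also bound the number of guest nodes
whose messages enter or leave each piece. These nodes include whole
neighborhoods of the cuts made at higher levels, and we spread them evenly
by giving them large weights.

The second cost is latency. Crossing a subbutterfly of dimension $\ell$
takes $\Theta(\ell)$ steps. One can hide this delay by enlarging each
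piece by a margin of width $\Theta(\ell)$. If the enlarged pieces are
emulated recursively, however, every level adds a constant to the
slowdown. Wider margins would make the sum converge, but they are too
large when balls in the guest grow exponentially.
We therefore take the redundant computation out of the recursion.
Every message that a piece needs from outside is computed in the channel
by a \emph{predictor}, a tree of the kind used in \cite{Me86}.
Predictors are wasteful, but the bound on the expansion leaves room for
them. A predictor reads late messages and delivers its output exactly on
time, so no delay is passed to the next level.
We construct the decomposition in Sect.~\ref{sc:Decomposition} and prove
Theorem~\ref{th:Main} in Sect.~\ref{sc:Emulation}.

In Sect.~\ref{sc:Lower} we show that the assumption on the separator
cannot be weakened.

\begin{theorem}
\label{th:Threshold}
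Let $\Delta\geq3$ be fixed and let $s(n)\geq0$ be non-decreasing.
The $N$-node graphs with maximum degree at most $\Delta$ and a
$(2/3)$-node-separator of size $s(n)$ can all be emulated in real time by
butterflies with $\Theta(N)$ nodes if and only if $s(n)=O(n^\alpha)$ for
some $\alpha<1$.
\end{theorem}

\section{Preliminaries}
\label{sc:Preliminaries}
Logarithms are to base $2$. Let $1/2\leq\beta<1$.
A graph with $n$ nodes has a \emph{$\beta$-node-separator of size
$s(\cdot)$} if $n\leq1$, or if the deletion of at most $s(n)$ nodes leaves
two parts with no edge between them, each having at most $\beta n$ nodes
and each again having such a separator. We omit $\beta$ when it is an
arbitrary constant.

In a computation of a guest $G$, each node $v$ has a \emph{state} $(v,t)$
at each step $t\geq0$. This state determines the \emph{step-$t$ messages}
that $v$ sends to its neighbors. The state $(v,t+1)$ is determined by
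$(v,t)$ and the step-$t$ messages sent to $v$.
In one host step, each host node may either send one message to a
neighbor or compute one state, together with its outgoing messages, from
the required data in its memory.
At the start, an initial state and its step-$0$ messages may be given to
several host nodes. The host has \emph{emulated $T$ steps} when every
state $(v,T)$ has been computed at some host node.

The \emph{butterfly} $\BF_k$, $k\geq1$, has the nodes $(c,x)$ with
\emph{column} $c\in\{0,\ldots,k\}$ and \emph{row} $x\in\{0,1\}^k$.
The nodes $(c-1,x)$ and $(c,y)$ are adjacent if $x$ and $y$ agree outside
position $c$. The edge is \emph{straight} if $x=y$.
A \emph{band} is an interval $I=\{p+1,\ldots,q\}$ of positions.
A \emph{block} with band $I$ is the subgraph induced by the nodes $(c,x)$
with $p\leq c\leq q$ and with prescribed bits of $x$ outside $I$.
It is a copy of $\BF_{|I|}$, with \emph{first column} $p$ and \emph{last
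column} $q$, and its diameter is at most $2|I|$.
We use the rearrangeability of the Bene\v{s} network in the following
form.

\begin{lemma}[\cite{Be65}; see \cite{Le92}]
\label{lm:Benes}
Given a bijection between two sets of nodes in the same end column of
$\BF_\ell$, we can join the corresponding nodes by walks of length $2\ell$
that go to the other end column and back, so that each node is visited at
most twice in total.
\end{lemma}

\section{Decompositions with Bounded Expansion}
\label{sc:Decomposition}
We need only one consequence of separators.
Let $C>0$ and $0<\delta\leq1$. An $N$-node graph is
\emph{$(C,\delta)$-fragmentable} if, for every real $m\geq1$, one can
delete at most $CNm^{-\delta}$ edges so that every component has at most
$m$ nodes. The following argument is standard \cite{LT80}.

\begin{lemma}
\label{lm:Fragment}
A graph with maximum degree $\Delta$ and a $\beta$-node-separator of size
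$C_0n^\alpha$, $0\leq\alpha<1$, is $(C,1-\alpha)$-fragmentable with
$C=\Delta C_0\beta^{-\alpha}/(1-\beta^{1-\alpha})$.
\end{lemma}
\begin{proof}
Apply the separator to every part with more than $m$ nodes, and delete the
edges incident to the separator nodes.
For $j\geq0$, the parts with size in $(m\beta^{-j},m\beta^{-j-1}]$ are
pairwise disjoint. There are therefore at most $N\beta^j/m$ of them, and
each contributes at most $C_0(m\beta^{-j-1})^\alpha$ separator nodes.
Summing over $j$ gives the claim.
\end{proof}

Until the end of Sect.~\ref{sc:Emulation}, $G$ is an $N$-node
$(C,\delta)$-fragmentable graph with maximum degree at most $\Delta\geq1$.
Hidden constants depend only on $C$, $\delta$, and $\Delta$. We put
\[
\lambda:=\lceil\log(\Delta+1)\rceil,\qquad
\theta:=\frac{\delta}{16},\qquad
\eps:=\frac{\theta}{80\lambda},\qquad
\mu:=\left\lceil\frac8\theta\right\rceil .
\]
A ball of radius $\rho$ in $G$ has at most $2^{\lambda\rho}$ nodes.
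Let $K\geq1/\eps$ be an integer that is sufficiently large in terms of
$C$, $\delta$, and $\Delta$.

Let $k$ be the least positive integer with $(k+1)2^k\geq N$.
If $k<2K$, then $N=O(1)$ and one host node can emulate $G$.
We thus assume $k\geq2K$ and choose $h\geq1$ with $K\leq k/2^h<2K$. Define
\[
\kappa_i:=\frac{k}{2^i},\qquad
r_i:=\lceil\eps\kappa_i\rceil,\qquad
\rho_i:=1+\sum_{j=i}^{h-1}r_j\qquad(0\leq i\leq h).
\]
Since $\eps\kappa_i\geq1$, we have $r_i\leq2\eps\kappa_i$ and
$\rho_i\leq5\eps\kappa_i$. Hence
\begin{equation}
\label{eq:Ball}
2^{\lambda\rho_i}\leq2^{\theta\kappa_i/16}.
\end{equation}

We next define a tree of blocks of $\BF_k$.
The positions divisible by $\mu$ are called \emph{markers}.
For a band $I$, let $\Sigma(I)$ be the set of strings in $\{0,1\}^I$ that
are $0$ at all markers.
The root of the tree is $\BF_k$, and the leaves have depth $h$.
Let $H$ be a block of depth $i<h$ with band $I$. Split $I$ into the band
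$I'$ of its first $\lfloor|I|/2\rfloor$ positions and the band $I''$ of
the others. Then $H$ is the edge-disjoint union of
\begin{itemize}
\item one block with band $I'$ for each \emph{address} $y\in\{0,1\}^{I''}$, and
\item one block with band $I''$ for each \emph{address} $x\in\{0,1\}^{I'}$.
\end{itemize}
Those with address in $\Sigma(I'')$ or $\Sigma(I')$ are \emph{reserved},
and their union is the \emph{channel} of $H$. The others are the
\emph{children} of $H$.
A band at depth $i$ has $\lfloor\kappa_i\rfloor$ or $\lceil\kappa_i\rceil$
positions. By construction, the channels and the leaves of the tree are
pairwise edge-disjoint.

We assign to each block $H$ of the tree a \emph{piece}
$P(H)\subseteq V(G)$ and a set $\Out(H)\subseteq P(H)$ of \emph{exported}
nodes. If $H$ has depth $i$, then its \emph{imported} nodes are
\[
\In(H):=\{u\in V(G)\setminus P(H)\mid
 \text{$u$ is within distance $\rho_i$ of $P(H)$}\}.
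\]
The \emph{expansion} of $H$ is $q(H):=|\In(H)|+|\Out(H)|$.
In what follows, $H'$ ranges over the children of $H$.

\begin{lemma}
\label{lm:Decomposition}
The sets $P(H)$ and $\Out(H)$ can be chosen so that the following hold for
every block $H$ of the tree, with depth $i$ and band $I$.
\begin{enumerate}
\item[(a)]
The root has piece $V(G)$ and exports nothing.
If $i<h$, then the sets $P(H')$, some of which may be empty, partition
$P(H)$. If $i=h$, then $|P(H)|=O(1)$.
\item[(b)]
If $i<h$, then the set $\Src(H):=\In(H)\cup\bigcup_{H'}\Out(H')$ contains
$\Out(H)$ and every node within distance $r_i$ of $\bigcup_{H'}\In(H')$.
\item[(c)]
$2^{\lambda\rho_i+1}\bigl(q(H)+\sum_{H'}q(H')\bigr)\leq|\Sigma(I)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $1\leq i\leq h$, choose a set $F_i$ of at most
$CN2^{-4\theta\kappa_i}$ edges whose deletion leaves components with at
most $2^{\kappa_i/4}$ nodes. Let $E_i:=F_1\cup\cdots\cup F_i$, and call the
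components of $G-E_i$ the \emph{$i$-atoms}.
Let $X_0:=\emptyset$. For $i\geq1$, let $X_i$ be the set of nodes that, for
some $1\leq j\leq i$, are within distance $\rho_{j-1}$ of an end of an edge
of $F_j$.
Then $X_0\subseteq X_1\subseteq\cdots\subseteq X_h$, and $X_i$ contains
every node within distance $\rho_{i-1}$ of an end of an edge of $E_i$.
By (\ref{eq:Ball}) and the choice of $K$,
\[
|X_i|\leq\sum_{j=1}^i2CN\,2^{-4\theta\kappa_j+\theta\kappa_j/8}
 \leq N2^{-2\theta\kappa_i}.
\]
We give each node $v$ the weights
\[
\omega_i(v):=1+\sum_{j:\ i\leq j\leq h,\ v\in X_j}2^{\theta\kappa_j}
 \qquad(0\leq i\leq h).
\]
They do not increase with $i$. By the choice of $K$,
\[
\omega_0(V(G))\leq N\Bigl(1+\sum_{j=1}^h2^{-\theta\kappa_j}\Bigr)
\leq2N\leq4k2^k .
\]

Define the \emph{capacity} of a block of depth $i$ and dimension $\ell$ as
$4(1+1/\kappa_i)\ell2^\ell$.
We choose the pieces from the root downward, so that a piece of depth
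$i\geq1$ is a union of $i$-atoms and the $\omega_i$-weight of every piece
of depth $i$ is at most the capacity of its block.
This holds for the root with piece $V(G)$.

Suppose that it holds for a block $H$ of depth $i<h$ and dimension $\ell$,
and put $\kappa:=\kappa_{i+1}$.
The piece $P(H)$ is a union of $(i+1)$-atoms. Each of them has
$\omega_{i+1}$-weight at most
$2^{\kappa/4}\cdot3\cdot2^{\theta\kappa}\leq2^{\kappa/2}$, whereas each
child has capacity at least $2^\kappa$.
We put these atoms one at a time into any child that has enough capacity
left.

To see that this succeeds, note that the numbers $\ell'2^{\ell'}$, where
$\ell'$ is the dimension, sum to $\ell2^\ell$ over all children and
reserved blocks of $H$.
Each half of the band contains at least $\kappa/(2\mu)$ markers, so at
most a fraction $2^{-\kappa/(2\mu)}$ of the blocks of either kind is
reserved.
If some atom fitted nowhere, then the weight already placed would exceed
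\[
\bigl(1-2^{-\kappa/2}\bigr)\bigl(1-2^{-\kappa/(2\mu)}\bigr)
 \cdot4\Bigl(1+\frac2{\kappa_i}\Bigr)\ell2^\ell
 \geq4\Bigl(1+\frac1{\kappa_i}\Bigr)\ell2^\ell ,
\]
where the inequality holds by the choice of $K$. This is impossible because
$\omega_{i+1}(P(H))\leq\omega_i(P(H))$.

For a block $H$ of depth $i$, set $\Out(H):=P(H)\cap X_i$.
Property (a) follows, since a leaf has capacity $O(1)$.

We prove (b). We have
$\bigcup_{H'}\Out(H')=P(H)\cap X_{i+1}\supseteq\Out(H)$.
Let $u\in\In(H')$, and let $w$ be within distance $r_i$ of $u$.
Then $w$ is within distance $r_i+\rho_{i+1}=\rho_i$ of $P(H')$.
If $w\notin P(H)$, this gives $w\in\In(H)$.
Suppose $w\in P(H)$. A shortest path from $u$ to $P(H')$ ends with an edge
entering $P(H')$, and this edge belongs to $E_{i+1}$. Its ends are within
distance $\rho_i$ of $w$. Thus $w\in P(H)\cap X_{i+1}$.

We finally prove (c). Let $\ell:=|I|$.
For $i\geq1$, a node of $P(H)$ nearest to a node of $\In(H)$ is an end of
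an edge of $E_i$, and hence is in $\Out(H)$. Therefore
$|\In(H)|\leq2^{\lambda\rho_i}|\Out(H)|$. This also holds for the root and
for the children of $H$.
Since $\omega_i(P(H))\leq8\ell2^\ell$, we have
\[
|\Out(H)|\leq8\ell\,2^{\ell-\theta\kappa_i},\qquad
\sum_{H'}|\Out(H')|\leq8\ell\,2^{\ell-\theta\kappa_i/2}.
\]
By (\ref{eq:Ball}), the left side of (c) is thus at most
$64\ell\,2^{\ell-3\theta\kappa_i/8}\leq2^{\ell-\theta\kappa_i/4}$.
The band $I$ contains at most $\ell/\mu+1\leq\theta\kappa_i/4$ markers, so
$|\Sigma(I)|\geq2^{\ell-\theta\kappa_i/4}$.
\end{proof}

\section{Emulation Algorithm}
\label{sc:Emulation}
We first show that a channel can route permutations between a block and
its children. We then introduce circuits, which describe pipelined
computations of the host, and construct a circuit that emulates $G$.

\subsection{Permutation Routing on Channels}
\label{ssc:Routing}
Let $H$ be a block of the tree with band $I$ and dimension $\ell$.
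The \emph{trunk} of $H$ is induced by the nodes of $H$ whose rows,
restricted to $I$, lie in $\Sigma(I)$.
The \emph{ports} of $H$ are the trunk nodes in its first and last columns.
The trunk is obtained from a butterfly on the non-marker positions of $I$
by inserting a level of straight edges for each marker.
Lemma~\ref{lm:Benes} therefore applies to it, with walks of length $2\ell$.
If $H$ is not a leaf, then its trunk is contained in its channel.

\begin{lemma}
\label{lm:Routing}
Let $H$ be a block of the tree that is not a leaf, and let $\ell$ be its
dimension. We can select $q(H')$ distinct ports of each child $H'$ so that
the following holds. Call the selected ports and the ports of $H$
\emph{terminals}. Any family of pairs of terminals in which each terminal
occurs at most three times can be joined by walks in the channel of $H$,
each of length between $2\ell$ and $8\ell$, so that each node is visited
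$O(1)$ times.
\end{lemma}
\begin{proof}
Write a row restricted to $I$ as $(x,y)\in\{0,1\}^{I'}\times\{0,1\}^{I''}$.
We call the column shared by $I'$ and $I''$ the \emph{middle} column.
A child with band $I'$ and address $y$ has a port in the middle column with
row $(x,y)$ for every $x\in\Sigma(I')$.
Go through these children one by one, and give each child $H'$ the next
$q(H')$ values of $x$ in a fixed cyclic order of $\Sigma(I')$.
By Lemma~\ref{lm:Decomposition}(c), applied to $H'$ and to $H$,
\[
q(H')\leq|\Sigma(I')|,\qquad
\sum_{H'}q(H')\leq|\Sigma(I')|\cdot|\Sigma(I'')|.
\]
Hence each child gets distinct ports, and each $x$ is used at most
$|\Sigma(I'')|$ times.

The selected ports with a given $x$ lie in the first column of the reserved
block with band $I''$ and address $x$.
By Lemma~\ref{lm:Benes}, we can join them within that block to distinct
middle-column nodes with rows in $\{x\}\times\Sigma(I'')$.
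These are trunk nodes, and the walks have length at most $\ell+1$.
The children with band $I''$ are treated symmetrically.

Every terminal now is a trunk node, or is joined to one, in the first,
middle, or last column. Continue along straight edges to the first column.
Each first-column port is reached from at most four terminals, so it
represents at most twelve ends of pairs.
By K\"onig's edge-coloring theorem, the pairs split into at most twelve
partial permutations of these ports. We route each of them on the trunk by
Lemma~\ref{lm:Benes}.
Every resulting walk has length at least $2\ell$ and at most
$2(2\ell+1)+2\ell\leq8\ell$, and each node is visited $O(1)$ times.
\end{proof}

The trunk also contains many trees. Suppose $2^g\leq|\Sigma(I)|$.
Take a first-column port whose row is $0$ in the first $g$ non-marker
positions of $I$, and follow all paths toward the last column that change
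only these positions. They form a tree, which we call a \emph{$g$-fan}.
It has $2^g$ leaves, all of which are last-column ports at distance $\ell$
from its root. There are $|\Sigma(I)|/2^g$ such fans, and they are
node-disjoint.

\subsection{Streams and Circuits}
\label{ssc:Circuits}
We divide the time of the host into \emph{phases}, numbered by integers
that may be negative. One guest step will take
\[
\sigma:=100K+\lceil120/\eps\rceil
\]
phases. A \emph{stream for $v$ with lag $p$} at a host node $z$ makes the
step-$t$ messages of $v$ available at $z$ in phase $\sigma t+p$, for
$t=0,1,\ldots$. Streams are produced by two kinds of \emph{elements}.
\begin{itemize}
\item
A \emph{wire} reads a stream at $z$ and produces a stream for the same
guest node at $z$ or at a neighbor of $z$. It increases the lag by its
\emph{delay}, an integer between $1$ and $\sigma$.
\item
A \emph{gate} for $v$ at $z$ keeps its own copy of the state of $v$,
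starting with $(v,0)$. It reads one stream at $z$ for each neighbor of $v$,
all with the same lag $p$, and produces a stream for $v$ with lag
$p+1-\sigma$. It issues the step-$0$ messages in phase $p+1-\sigma$.
For $t\geq0$, it computes $(v,t+1)$ and issues the step-$(t+1)$ messages in
phase $\sigma t+p+1$.
\end{itemize}
Thus a wire loses time, and a gate gains $\sigma-1$ phases.
A \emph{circuit} is a finite set of elements in which every stream that is
read is produced by an element, with the required guest node, place, and
lag. A stream may be read by several elements, and a circuit may contain
cycles. A \emph{master} is a gate whose output has lag $0$.

\begin{lemma}
\label{lm:Circuit}
Suppose that a circuit has a master for every node of $G$, that all its
lags are at least $-L$, where $L\geq0$, and that each host node is involved
in $O(1)$ elements. Then the host can emulate $T\geq1$ steps of $G$ in
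$O(T+L)$ steps, storing $O(1)$ states and messages per node.
\end{lemma}
\begin{proof}
Run the phases $-L,\ldots,\sigma T$.
Whatever an element produces in a phase is determined by an initial state
and by items that were produced in strictly earlier phases.
By induction on the phases, all streams carry the correct messages, and the
master for $v$ computes $(v,T)$ in phase $\sigma T$.
In one phase, an element computes at most one state or sends at most
$\Delta$ messages. Hence a phase takes $O(1)$ host steps.
Since delays are at most $\sigma$, an element stores $O(1)$ items.
\end{proof}

\subsection{Separator-Based Emulation}
\label{ssc:Emulation}
Theorem~\ref{th:Main} is derived from the next statement.

\begin{theorem}
\label{th:Core}
Let $G$ be an $N$-node $(C,\delta)$-fragmentable graph with maximum degree
at most $\Delta$, and let $\BF_k$ be the smallest butterfly with at least
$N$ nodes. For every $T\geq1$, $\BF_k$ can emulate $T$ steps of $G$ in
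$O(T)$ steps, storing $O(1)$ states and messages per node.
The hidden constants depend only on $C$, $\delta$, and $\Delta$.
\end{theorem}

Together with Lemma~\ref{lm:Fragment}, this proves Theorem~\ref{th:Main}
for a host $\BF_{k'}$ with $k'\geq k$, since that host contains $\BF_k$.
If $k'<k$, fold the path of columns $0,\ldots,k$ back and forth onto
$0,\ldots,k'$. This sends each position $j$ to a position $\pi(j)$.
Map a row $x$ to the row whose $p$th bit is the sum modulo $2$ of the bits
$x_j$ with $\pi(j)=p$.
The resulting map from $\BF_k$ to $\BF_{k'}$ sends edges to edges, and each
node has $O((k/k')2^{k-k'})=O(N/M)$ preimages.
Thus $\BF_{k'}$ simulates one step of $\BF_k$ in $O(N/M)$ steps, and
Theorem~\ref{th:Main} follows in this case as well.

We prove Theorem~\ref{th:Core} by a recursive algorithm, PBE
(prediction-based emulation), that constructs a circuit.

\subsection*{Proof Sketch}
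The masters are placed in the leaves of the block tree.
A block of dimension $\ell$ receives its imported streams with lag $0$ and
delivers its exported streams with lag $O(\ell)$.
Its channel thus has access to streams of lag $O(\ell)$ for all nodes of
$\Src(H)$, and it must give streams of lag $0$ to the children.
For each node $u$ imported by a child, we unfold the walks of length
$r_i\approx\eps\ell$ from $u$ into a tree of gates.
By Lemma~\ref{lm:Decomposition}(b), all inputs of this tree are available.
The tree gains about $\sigma\eps\ell$ phases, which pays for all routing in
the block. By Lemma~\ref{lm:Decomposition}(c), all these trees fit into the
trunk. The children see the same interface as their parent, so the same
$\sigma$ works at every depth.

\subsection*{Definition of PBE}
Let $\nu_i:=\lceil\kappa_i\rceil$. We fix the sets given by
Lemma~\ref{lm:Decomposition}.

\subsubsection*{Step 0---Input and Output}
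\begin{description}
\item[Input]
A block $H$ of the tree, with depth $i$ and dimension $\ell$, and a
one-to-one assignment of ports of $H$ to the nodes of $\In(H)\cup\Out(H)$.
For each $u\in\In(H)$, the caller supplies a stream for $u$ with lag $0$ at
the port of $u$.
\item[Output]
A set of elements in $H$. It contains a master for every node of $P(H)$.
For each $w\in\Out(H)$, it produces a stream for $w$ with lag $50\nu_i$ at
the port of $w$.
\end{description}
The initial call is for the root, which imports and exports nothing.
All lags at the ports are prescribed in advance. A caller may therefore use
the outputs of a call to produce the inputs of the same call.

\subsubsection*{Step 1---Base Circuit}
If $i=h$, place masters for all nodes of $P(H)$ at one node $z$ of $H$.
A master reads streams with lag $\sigma-1$.
Since $\rho_h=1$, each neighbor of a node of $P(H)$ is in $P(H)\cup\In(H)$.
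Its stream is thus available with lag $0$, at $z$ or at a port.
Bring it to $z$ along a shortest path by wires of delay $1$, and add one
wire at $z$ that raises the lag to $\sigma-1$.
In the same way, bring the output of the master for each $w\in\Out(H)$ to
the port of $w$ with lag $50\nu_h$.
This is possible because the paths have at most $2\nu_h$ edges and
$50\nu_h\leq100K<\sigma$. Then return.

\subsubsection*{Step 2---Recursive Calls}
Suppose $i<h$. Select ports of the children by Lemma~\ref{lm:Routing},
assign them to the imported and exported nodes of the children, and call
PBE for each child.
Every $w\in\Src(H)$ now has a \emph{source port}. It is either a port of
$H$, where the stream for $w$ has lag $0$, or a port of a child, where the
stream has lag $50\nu_{i+1}$.
Put $g:=\lambda\rho_i+1$. The fans below are $g$-fans of $H$.

\subsubsection*{Step 3---Distributors}
Give each $w\in\Src(H)$ a fan of its own, called the \emph{distributor} of
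$w$. Its root reads a stream for $w$ with lag $38\nu_i$.
Wires of delay $1$ on the edges of the fan copy this stream to all leaves,
where it has lag $38\nu_i+\ell$.

\subsubsection*{Step 4---Predictors}
Give each pair $(H',u)$ with $u\in\In(H')$ a fan of its own, called the
\emph{predictor} of the pair. A fan may serve both as a distributor and as
a predictor. Write $r:=r_i$.
Let $c_0$ and $c_r$ be the first and last columns of $H$. For $0<j<r$, let
$c_j$ be the column whose index is the $(j\lambda)$th non-marker position
of the band.
Since $r\lambda\leq g$, each fan node in column $c_j$, $j<r$, has at least
$2^\lambda\geq\Delta$ descendants in column $c_{j+1}$.
We can therefore map the walks in $G$ of length $j$ starting at $u$
one-to-one to fan nodes in column $c_j$, for $0\leq j\leq r$, so that the
extensions of a walk are mapped to descendants of its image.

The image of a walk of length $r$ that ends at $w$ is called an \emph{input
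for $w$}. It reads a stream for $w$ with lag $50\nu_i$.
At the image of a shorter walk that ends at $v$, place a gate for $v$.
This gate reads the streams at the images of the one-edge extensions of the
walk, which are brought to it along the fan by wires of delay $1$.
By induction from the leaves, the streams read by a gate have equal lags.
Every path from an input to the root passes $\ell$ wires and $r$ gates, so
the root produces a stream for $u$ with lag
\[
50\nu_i+\ell-(\sigma-1)r_i .
\]

\subsubsection*{Step 5---Links}
Use Lemma~\ref{lm:Routing} to join the following pairs by walks, called
\emph{links}.
\begin{enumerate}
\item[(L1)]
The source port of each $w\in\Src(H)$ is joined to the root of the
distributor of $w$.
\item[(L2)]
For each $w\in\Src(H)$, distinct leaves of its distributor are joined to
all inputs for $w$ of the predictors of $H$ and, if $w\in\Out(H)$, to the
port of $w$ in $H$.
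\item[(L3)]
The root of the predictor of each pair $(H',u)$ is joined to the port of
$u$ in $H'$.
\end{enumerate}
Place a wire on each edge of each link. Choose the delays so that their sum
is the lag required at the end of the link minus the lag at its start.

\subsection*{Correctness}
We check that there are enough fans and leaves, and that the delays in
Step~5 exist.

\begin{lemma}
\label{lm:Room}
The fans in Steps 3 and 4 and the links in Step 5 can be chosen as
described, and every input of a predictor is the end of a link.
\end{lemma}
\begin{proof}
Both $|\Src(H)|$ and the number of pairs $(H',u)$ are at most
$q(H)+\sum_{H'}q(H')$. By Lemma~\ref{lm:Decomposition}(c), this is at most
the number $|\Sigma(I)|/2^g$ of fans, where $I$ is the band of $H$.
By Lemma~\ref{lm:Decomposition}(b), every node $w$ for which there is an
input, and every $w\in\Out(H)$, has a distributor.

An input for $w$ is specified by a walk of length $r_i$ from some $u$ to
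$w$, together with a child $H'$ such that $u\in\In(H')$.
There are at most $2^{\lambda r_i}$ such walks.
For each $u$ there are at most $2^{\lambda\rho_{i+1}}$ such children,
because their pieces are disjoint and meet the ball of radius $\rho_{i+1}$
around $u$.
Hence (L2) uses at most $2^{\lambda\rho_i}+1\leq2^g$ leaves of the
distributor of $w$.

A selected port of a child occurs in one pair. A port of $H$ occurs at most
once as the port of an imported or exported node, at most once for a
distributor, and at most once for a predictor. Thus
Lemma~\ref{lm:Routing} applies.
\end{proof}

\begin{lemma}
\label{lm:Delay}
The delays in Step 5 can be chosen between $1$ and $\sigma$.
\end{lemma}
\begin{proof}
Since $\ell\leq\nu_i\leq2\ell$, every link has between $\nu_i$ and $8\nu_i$
edges. It can therefore realize every integer total delay in
$[8\nu_i,\sigma\nu_i]$.

We have $\nu_{i+1}\leq\kappa_i/2+1\leq3\nu_i/5$, so the lag at a source
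port lies in $[0,30\nu_i]$. The total delay of a link of type (L1) thus
lies in $[8\nu_i,38\nu_i]$.
The total delay of a link of type (L2) is
$12\nu_i-\ell\in[11\nu_i,12\nu_i]$.
That of a link of type (L3) is $(\sigma-1)r_i-50\nu_i-\ell$.
This is at most $\sigma\nu_i$ because $r_i\leq\nu_i$. It is at least
$8\nu_i$ because
\[
(\sigma-1)r_i\geq\frac{118}{\eps}\cdot\frac{\eps\nu_i}{2}=59\nu_i .
\]
\end{proof}

By these lemmas, each call supplies the streams promised to its children
and produces the streams required of it. The initial call needs no stream.
It therefore returns a circuit with a master for every node of $G$.

\subsection*{Slowdown}
\begin{lemma}
\label{lm:Load}
Each host node is involved in $O(1)$ elements of the circuit.
\end{lemma}
\begin{proof}
The elements created in Step~1 lie in a leaf of the block tree. There are
$O(1)$ of them, since the leaf and its piece have size $O(1)$.
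The elements created in Steps 3--5 for a block $H$ lie in the channel of
$H$. A node of this channel belongs to at most one distributor and at most
one predictor, and it is involved in $O(\Delta)$ of their elements.
The links visit it $O(1)$ times by Lemma~\ref{lm:Routing}.
The channels and the leaves are edge-disjoint subgraphs without isolated
nodes, and the butterfly has maximum degree at most $4$. Hence each host
node belongs to at most four of them.
\end{proof}

Negative lags occur only in predictors and in links of type (L3), and at
depth $i$ they are at least $-\sigma r_i$.
By Lemmas \ref{lm:Circuit} and~\ref{lm:Load}, the circuit emulates $T$
steps in $O(T+r_0)$ host steps. This proves Theorem~\ref{th:Core} if
$T>r_0$.

If $T\leq r_0$, then we run only a part of the circuit.
Let $i<h$ be the largest index with $r_i\geq T$.
Every gate produces its step-$0$ messages without reading anything, and
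its step-$t$ messages from messages of earlier steps.
A predictor of depth $i$ has $r_i$ layers of gates. It therefore produces
the messages of steps $0,\ldots,r_i-1$ at its root without using its
inputs. The states $(v,T)$ depend only on messages of steps less than $T$.
We may thus switch off all elements created at depths less than $i$, and
all those created at depth $i$ other than the predictors and the links of
type (L3). The masters still reach step $T$, and the execution can start in
phase $-\sigma r_i$.
If $i=h-1$, then $r_i=O(1)$. Otherwise, $r_i\leq2r_{i+1}<2T$.
In either case the emulation takes $O(T)$ steps.
This completes the proof of Theorem~\ref{th:Core}.

\section{Lower Bound on Slowdown with Large Separators}
\label{sc:Lower}
Theorem~\ref{th:Threshold} follows from a trade-off between the size of
the host and the slowdown. Related lower bounds for expanders appear in
\cite{Me86,KLM97}. We give a direct proof of the form that we need.
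It remains valid if every host node holds all initial states and may send
any amount of data, including states, in one step.

\begin{theorem}
\label{th:Lower}
For every sufficiently large even $n$, there is a cubic graph $G_n$ with
$n$ nodes such that, for every $M\geq n$ and every sufficiently large $T$,
emulating $T$ steps of $G_n$ on a butterfly with $M$ nodes takes
\[
\Omega\left(\frac{T\log n}{\log(M/n)+\log\log n}\right)
\]
steps.
\end{theorem}
\begin{proof}
There are a constant $\gamma>0$ and cubic graphs $G_n$ in which every set
$U$ of at most $n/2$ nodes has a closed neighborhood of at least
$(1+\gamma)|U|$ nodes \cite{Bo88}.
Put $Y:=17(M/n)\log n$. We may assume $Y\leq\sqrt n/2$, since otherwise the
claim follows from the trivial bound $T$.
Let $r$ and $j$ be the least integers with $(1+\gamma)^r\geq Y$ and
$(1+\gamma)^j\geq2\cdot4^r$. Put $w:=j+r=O(\log Y)$ and
$L:=\lfloor(\log n)/10\rfloor$.

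Let $\tau(v,t)$ be the first host step in which $(v,t)$ is computed, with
$\tau(v,0):=0$. Let $\bar\tau(t)$ be the $(n/2)$th smallest of the values
$\tau(v,t)$. It is non-decreasing in $t$.
It suffices to prove that $\bar\tau(t+w)-\bar\tau(t)>L$ whenever
$t+w\leq T$, for then the emulation takes at least $\lfloor T/w\rfloor L$
steps. Suppose that this fails for some $t$. We call the host steps from
$\bar\tau(t)$ to $\bar\tau(t+w)$ the \emph{window}. There are at most $L+1$
of them.

Let $U_a:=\{v\mid\tau(v,t+a)<\bar\tau(t)\}$. Then $|U_0|<n/2$, and $U_a$
contains the closed neighborhood of $U_{a+1}$. Hence
$|U_j|\leq(1+\gamma)^{-j}n/2\leq4^{-r}n/4$, and at most $n/4$ nodes are
within distance $r$ of $U_j$.
Call $v$ \emph{good} if it is not one of these nodes and
$\tau(v,t+w)\leq\bar\tau(t+w)$. At least $n/4$ nodes are good.

Let $v$ be good, and let $z_v$ be a host node that computes $(v,t+w)$ in
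step $\tau(v,t+w)$. For every $u$ within distance $r$ of $v$, this
computation depends on some computation of $(u,t+j)$.
Since $u\notin U_j$, both computations take place in the window.
Data cross at most one edge per step, so the computation of $(u,t+j)$ takes
place within distance $L$ of $z_v$.

For each integer $a$, consider the components of the subgraph of the host
induced by the columns from $aL$ to $(a+3)L$ that exist.
Call them \emph{regions}. Each region has at most $(3L+1)2^{3L}$ nodes,
each host node is in at most four regions, and each ball of radius $L$ is
contained in a region.
Assign each good node $v$ to a region that contains the ball of radius $L$
around $z_v$.

Let $U$ be the set of nodes assigned to one region. The region computes
$(v,t+w)$ in the window for every $v\in U$. Therefore
$|U|\leq(L+1)(3L+1)2^{3L}\leq\sqrt n$.
The number of nodes within distance $r$ of $U$ is at least
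$\min\{(1+\gamma)^r|U|,n/2\}\geq Y|U|$. For each such node $u$, the region
computes $(u,t+j)$ in the window.
Summing over the regions gives $Yn/4\leq4M(L+1)\leq4M\log n$, which
contradicts the definition of $Y$.
\end{proof}

We now prove Theorem~\ref{th:Threshold}. Sufficiency is
Theorem~\ref{th:Main}.
Suppose that $s(n)$ is not $O(n^\alpha)$ for any $\alpha<1$, and fix
$0<\eta<1/2$. There are arbitrarily large $N$ with $s(N)\geq N^{1-\eta}$.
For such an $N$, let $n$ be the largest even integer at most $N^{1-\eta}$,
and let $G$ consist of $G_n$ and $N-n$ isolated nodes.
Deleting the nodes of $G_n$ leaves no edges, so $G$ has a
$(2/3)$-node-separator of size $s(\cdot)$.
By Theorem~\ref{th:Lower}, a butterfly with $\Theta(N)$ nodes needs
slowdown $\Omega(1/\eta)$ to emulate $G$ when $N$ is large, with a hidden
constant independent of $\eta$. Since $\eta$ is arbitrary, the slowdown is
not bounded.

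\section{Concluding Remarks}
The example in Sect.~\ref{sc:Lower} shows that separators of size
$n^\alpha$ can force a slowdown of $\Omega(1/(1-\alpha))$.
The constant in Theorem~\ref{th:Main} is much larger, mainly because each
base piece is placed on a single host node. We leave open its correct
dependence on $\alpha$ and $\Delta$.

That example also contains a large expander as a subgraph.
Theorem~\ref{th:Threshold} therefore does not exclude a real-time emulation
of the graphs in which \emph{every} $n$-node subgraph has a separator of
size $n/(\log n)^c$, for a large constant $c$. Predictors do not fit into
the channels under this assumption, so a different way of hiding latency
would be needed.

\end{document}
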